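\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}
\newtheorem{rmq}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{Signed landscapes and long-range order in the random minima model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random minima model puts independent uniform labels on $\Z^d$ and gives a weight $z$ to each local minimum. Sollich, Majumdar and Bray predicted that it has an ordering transition, and solved it in mean field and on trees. We prove that the transition occurs in every dimension $d\geq2$. The Gibbs measure is unique for $1\leq z<2+2/(2d-1)$, and it is not unique for $z\geq 2+(2+o(1))/d$ as $d\to\infty$. We also find the limit of the order parameter in high dimension, uniformly in $z>2$: it is the mean-field value $(z-2)/(z-1)$ multiplied by the Curie--Weiss magnetization at inverse temperature $d(z-2)/2$.
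\end{abstract}

\maketitle

\section{Introduction}

A local minimum of a labelling $(x_v)$ of a graph is a vertex $v$ such that $x_v<x_u$ for every neighbour $u$ of $v$. On a path, the local minima are the valleys of a permutation. Two local minima are never adjacent, so on a grid they are most numerous when they fill one colour class of the checkerboard. Figure \ref{fig1} shows the two extreme situations.
\begin{figure}[!h]
$$
\begin{array}{|c|c|c|}\hline \mathbf{1}&2&3\\ \hline 4&5&6\\ \hline 7&8&9\\ \hline\end{array}
\qquad\qquad
\begin{array}{|c|c|c|}\hline \mathbf{5}&9&\mathbf{2}\\ \hline 8&\mathbf{1}&7\\ \hline \mathbf{3}&6&\mathbf{4}\\ \hline\end{array}
$$
\caption{\label{fig1}Two labellings of a grid, with their local minima in bold}
\end{figure}

When the labels are independent and uniform, the number $M$ of local minima counts the traps of an uncorrelated energy landscape. It also has the law of the number of peaks in stationary ballistic deposition. Its distribution was studied by Hivert, Nechaev, Oshanin and Vasilyev \cite{HNOV} and by Majumdar and Martin \cite{MM}. In dimension one the generating function of $M$ is explicit (see also Stembridge \cite{Ste}), whereas for the square lattice these works give a few cumulants and estimates on the extreme tail. To understand landscapes with unusually many minima, one weights each labelling by $z^M$ for a fugacity $z>1$. The question is whether the minima then choose one of the two sublattices.

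Sollich, Majumdar and Bray \cite{SMB} predicted that they do when $z$ is large, and they report simulations of Derrida on $\Z^2$ that point to such a transition. On the complete bipartite graph they found a transition at $z=2$, above which the minima occupy a fraction $(z-2)/(z-1)$ of one side. On the Bethe lattice they found that this linear onset is replaced by a square root, in a window whose width is of the order of the inverse degree. To our knowledge, none of these predictions has been proved on a Euclidean lattice.

The closest model for which a rigorous theory exists is the hard-core gas. Its transition on $\Z^d$ was established by Dobrushin \cite{Dob}. After the bounds of Galvin and Kahn \cite{GK}, Weitz \cite{Wei} and Hadas and Peled \cite{HP}, Keevash \cite{Kee} recently proved that its critical activity is asymptotic to $e/(2d)$. These results do not apply to random minima. The weight of a set of minima is an integral over the labels, which does not factorize, and the predicted critical fugacity does not tend to zero with the dimension. A second relative is the continuous hard-core model of Gamarnik and Ramanan \cite{GR}, for which they proved that there is no transition on regular trees when the single-spin density is exponential.

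We show here that the predicted transition takes place on $\Z^d$ for every $d\geq 2$, and we locate it in high dimension. Giving a sign to each label turns the model into a monotone nearest-neighbour system. This system satisfies an exact identity that relates the two sublattices and singles out the value $z=2$. Reflection positivity then shows that the neighbourhood of a site is self-averaging, and this gives the order parameter at all fugacities at once. Informally:

\emph{In high dimension, the minima of a random landscape settle on one sublattice as soon as each of them is rewarded by a factor slightly larger than two.}

\section{Preliminaries and results}

\subsection{The random minima model}
Throughout, $d\geq2$ and $\Delta=2d$. We write $u\sim v$ for adjacent sites of $\Z^d$, and $e_1,\dots,e_d$ for the canonical basis. A site is even or odd according to the sum of its coordinates. For a finite set $\Lambda$, let $\partial\Lambda$ be the set of sites outside $\Lambda$ that have a neighbour in $\Lambda$, and let $\bar\Lambda=\Lambda\cup\partial\Lambda$. For $s\in\R$ we put $s_+=\max(s,0)$ and $s_-=\max(-s,0)$.

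\begin{defn}
A Gibbs measure of the random minima model at fugacity $z$ is a law $\nu$ on $(0,1)^{\Z^d}$ with the following property. For every finite $\Lambda$, conditionally on the labels outside $\Lambda$, the labels in $\Lambda$ have a density proportional to $z^{M_\Lambda(x)}$, where $M_\Lambda(x)$ is the number of local minima of $x$ in $\bar\Lambda$.
\end{defn}

\begin{nota}
The order parameter of the model is
$$\Theta(d,z)=\sup_\nu\big(\nu(0\text{ is a local minimum})-\nu(e_1\text{ is a local minimum})\big),$$
where $\nu$ runs over the Gibbs measures. We denote by $z_c^-(d)$ the infimum of the $z\geq1$ for which there are several Gibbs measures, and by $z_c^+(d)$ the supremum of those for which there is only one. For $\beta\geq0$, let $m(\beta)$ be the largest solution of $m=\tanh(\beta m)$.
\end{nota}

The function $m$ is the Curie--Weiss magnetization. It is continuous, vanishes exactly on $[0,1]$, and tends to $1$ at infinity. We shall see that $\Theta(d,z)>0$ if and only if there are several Gibbs measures.

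\subsection{Results on the phase transition}
The first theorem establishes the transition.

\begin{thm}\label{thm1}
Let $d\geq 2$. The random minima model on $\Z^d$ has exactly one Gibbs measure for
$$1\leq z<2+\frac{2}{2d-1}.$$
There exists $z_0(d)<\infty$ such that for all $z\geq z_0(d)$ it has several Gibbs measures, and $\Theta(d,z)>0$.
\end{thm}

The second one describes the order parameter.

\begin{thm}\label{thm2}
For all $d\geq2$ and $z>2$ we have $0\leq\Theta(d,z)\leq\frac{z-2}{z-1}$. Moreover
$$\lim_{d\to\infty}\ \sup_{z>2}\ \left|\frac{z-1}{z-2}\,\Theta(d,z)-m\Big(\frac{d(z-2)}{2}\Big)\right|=0.$$
\end{thm}

For fixed $z>2$ this gives $\Theta(d,z)\to(z-2)/(z-1)$, the value found in \cite{SMB} for the complete bipartite graph. For $z=2+2\beta/d$ it gives $d\,\Theta(d,z)\to2\beta m(\beta)$, which is the crossover between the square root and the linear law. Since $m(\beta)\geq m(1+\epsilon/2)>0$ for $\beta\geq1+\epsilon/2$, the two theorems have the following consequence.

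\begin{cor}\label{cor1}
For every $\epsilon>0$ and every large enough $d$, there are several Gibbs measures at every $z\geq2+(2+\epsilon)/d$. Hence
$$2+\frac{2}{2d-1}\leq z_c^-(d)\leq z_c^+(d)\leq 2+\frac{2+o(1)}{d}.$$
\end{cor}

\begin{rmq}
The two bounds on $z_c^\pm(d)-2$ differ asymptotically by a factor $2$. For $z=2+2\beta/d$ with $1/2<\beta\leq1$, Theorem \ref{thm2} shows that $\Theta=o(1/d)$, but we do not prove that $\Theta=0$. Nor do we prove that $z_c^-(d)=z_c^+(d)$.
\end{rmq}

\subsection{Domination and reflection positivity}\label{tools}
We collect the classical results that are needed.

For two laws on a partially ordered space, $\mu\preceq\mu'$ means that $\mu(f)\leq\mu'(f)$ for every bounded increasing $f$. On a countable product of intervals, two laws that are ordered and have the same one-site marginals are equal. The FKG inequality for densities \cite{KR} states that if a probability density $h$ on $\R^n$ satisfies $h(a\vee b)h(a\wedge b)\geq h(a)h(b)$, then increasing functions are nonnegatively correlated. In particular, conditioning such a law on a decreasing event lowers it for $\preceq$.

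An extremal Gibbs measure is tail trivial, so the covariance of two bounded local functions tends to $0$ when one of them is translated to infinity \cite[Chapter 7]{Geo}.

Let $R$ be a reflection of the lattice that exchanges two closed half-spaces. An $R$-invariant law is reflection positive if $\E[f\cdot(f\circ R)]\geq0$ for every bounded real $f$ depending on the spins of one closed half-space. This holds for a finite $R$-invariant nearest-neighbour system whenever the sites fixed by $R$ separate the two sides, because the expectation is then that of $\E[f\mid\text{fixed sites}]^2$.

We will use the chessboard estimate (\cite{FILS}, \cite[Theorem 5.8]{Bis}) in the following form. Let $L$ be even, and let $\P$ be a law on the spins of $(\Z/L\Z)^d$ that is reflection positive for all the coordinate reflections through sites. If $A$ is an event depending on the spins of the cube $\{0,1\}^d$, let $A^t$ be its copy on $t+\{0,1\}^d$ obtained by these reflections. Then for distinct $t_1,\dots,t_n$,
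\begin{equation}\label{chess}
\P\Big(\bigcap_{j=1}^nA_j^{t_j}\Big)\leq\prod_{j=1}^n\P\Big(\bigcap_tA_j^t\Big)^{1/L^d}.
\end{equation}

\section{Signed landscapes}

\subsection{Definition of the model}
At $z=1$ the only Gibbs measure is the product measure, so from now on $z>1$, and we set $\lambda=z-1$. On $(-1,1)$ define
$$w(s)=\begin{cases}1&\text{if }s\leq0,\\ \lambda&\text{if }s>0,\end{cases}\qquad W(s)=\int_{-1}^sw(r)\,dr,\qquad\psi=\frac wW.$$
Thus $W(s)=1+s$ for $s\leq0$ and $W(s)=1+\lambda s$ for $s\geq0$.

\begin{defn}
A signed landscape is a law on configurations $y\in(-1,1)^{\Z^d}$ with the following property. For every finite $\Lambda$, conditionally on the spins outside $\Lambda$, the spins in $\Lambda$ have a density proportional to
$$\prod_{v\in\Lambda}w(y_v)\prod_{\{u,v\}\cap\Lambda\neq\emptyset,\ u\sim v}\one(y_u+y_v<0).$$
A site $v$ is marked if $y_v>0$. The ceiling of $v$ is $S_v=-\max_{u\sim v}y_u$.
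\end{defn}

The normalizing constant is always positive, since spins close to $-1$ are allowed. Given all the other spins, $y_v$ has density $w/W(S_v)$ on $(-1,S_v)$.

Up to an affine change of variable, this is a hard-core model in the general sense of \cite{GR}, with a two-step free spin measure. The use of signed labels to count peaks goes back to the enriched $P$-partitions of Stembridge \cite{Ste}.

\begin{lem}\label{bij}
Take a Gibbs measure of the random minima model and mark each local minimum independently with probability $\lambda/z$. Put $y_v=x_v$ at the marked sites and $y_v=-x_v$ elsewhere. This defines a bijection from Gibbs measures to signed landscapes, whose inverse is given by $x_v=|y_v|$.
\end{lem}

\begin{proof}
Encode $y$ by $x=|y|$ and the marks $\omega\in\{0,1\}^{\Z^d}$. The condition $y_u+y_v<0$ says that $x_u<x_v$ if $u$ is marked, and that $x_v<x_u$ if $v$ is marked. The weight of $y$ is therefore the product of the factors
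$$a_v=\lambda^{\omega_v}\one(\omega_v=0\text{ or }v\text{ is a local minimum of }x).$$
Summing $a_v$ over $\omega_v$ gives $z$ if $v$ is a local minimum and $1$ otherwise. Normalizing $a_v$ gives the marking rule.

Consider the following property of a law of $(x,\omega)$: for every finite $\Lambda$, given $x$ outside $\Lambda$ and $\omega$ outside $\bar\Lambda$, the pair $(x_\Lambda,\omega_{\bar\Lambda})$ has a density proportional to $\prod_{v\in\bar\Lambda}a_v$. The factors $a_v$ with $v\notin\bar\Lambda$ do not involve this pair. Hence the property holds if and only if $x$ follows a Gibbs measure and $\omega$ follows the marking rule. It implies the definition of a signed landscape in $\Lambda$, by conditioning further on $\omega_{\partial\Lambda}$. It follows from that definition in $\bar\Lambda$, by conditioning further on $x_{\partial\Lambda}$.
\end{proof}

\subsection{The measures $\mu^+$ and $\mu^-$}
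We order the configurations by declaring that $y$ is below $y'$ if $y_v\leq y'_v$ at even sites and $y_v\geq y'_v$ at odd sites. For a finite $\Lambda$, let $\mu_\Lambda$ be the law on $(-1,1)^\Lambda$ with density proportional to $\prod w(y_v)$ on the set where $y_u+y_v<0$ for all edges inside $\Lambda$. Call $\Lambda$ even if all the sites of $\partial\Lambda$ are odd. An example is $\Lambda_n=\{v:\|v\|_1\leq2n\}$.

The next lemma brackets every signed landscape between the systems truncated at even sites and at odd sites. Such a bracketing is proved by Tarrago \cite{Tar} for chains of alternating upper and lower particles, and in \cite{GR} for trees.

\begin{lem}\label{plus}
The laws $\mu_{\Lambda_n}$ converge weakly to a signed landscape $\mu^+$. Let $\mu^-$ be its translate by $e_1$. Then:
\begin{enumerate}
\item $\mu^-\preceq\mu\preceq\mu^+$ for every signed landscape $\mu$;
\item $\mu^+\preceq\mu_{\Lambda'}\preceq\mu_\Lambda$ on $\Lambda$, for all even sets $\Lambda\subset\Lambda'$;
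\item $\mu^+$ is extremal, and is invariant under the automorphisms of $\Z^d$ that preserve parity;
\item $\mu^+$ is reflection positive for the reflection $v_1\mapsto-v_1$ and for the reflection $v_1\leftrightarrow v_2$.
\end{enumerate}
\end{lem}

\begin{proof}
After changing the sign of the odd spins, each constraint says that one coordinate is smaller than another. Hence $\mu_\Lambda$ satisfies the FKG inequality for our order. If $\Lambda$ is even, fixing the spins outside $\Lambda$ imposes upper bounds on some even spins of $\Lambda$, which is a decreasing event. So $\mu_\Lambda$ dominates the restriction to $\Lambda$ of every signed landscape, and of $\mu_{\Lambda'}$ for every $\Lambda'\supset\Lambda$. The expectation of a continuous increasing local function therefore decreases along any increasing sequence of even sets exhausting $\Z^d$, and its limit does not depend on the sequence. This defines a weak limit $\mu^+$ on $[-1,1]^{\Z^d}$, which has the stated invariance and satisfies (2).

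In any of the finite systems, the one-site conditional laws give, for $0<\epsilon<1$,
\begin{equation}\label{tight}
\P(y_v>1-\epsilon)\leq\epsilon,\qquad\P(y_v<-1+\epsilon^2)\leq\P(S_v<-1+\epsilon)+\epsilon\leq(\Delta+1)\epsilon.
\end{equation}
So $\mu^+$ is carried by $(-1,1)^{\Z^d}$. On this set the conditional laws in the definition of a signed landscape depend continuously on the boundary spins, so the definition passes to the limit.

We have shown that $\mu\preceq\mu^+$ for all signed landscapes $\mu$. Translation by $e_1$ reverses the order, which gives (1). A greatest element of a convex set of laws is extremal. Finally, both reflections in (4) preserve $\Lambda_n$, and their fixed sites separate the two sides. So $\mu_{\Lambda_n}$ is reflection positive. The inequality passes to the limit for continuous local functions, and then to all bounded functions by density in $L^2$.
\end{proof}

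\begin{nota}
From now on $\P$ and $\E$ refer to $\mu^+$, and $\|\cdot\|_2$ is the norm of $L^2(\mu^+)$. We write $y_e,S_e$ for the spin and the ceiling of an even site, and $y_o,S_o$ for those of an odd site. Set
$$p_e=\P(y_e>0),\qquad H_e=\P(S_e>0),\qquad q_e=H_e-p_e,$$
define $p_o,H_o,q_o$ in the same way, and put
$$\delta=p_e-p_o,\qquad D=H_e-H_o.$$
\end{nota}

Thus $H_e$ is the probability that an even site has no marked neighbour. By Lemma \ref{plus}, $y_o\preceq y_e$ and $S_o\preceq S_e$, so $\delta\geq 0$ and $0\leq D\leq1$. The function $\one(y_0>0)-\one(y_{e_1}>0)$ is increasing, so Lemmas \ref{bij} and \ref{plus} give
\begin{equation}\label{theta}
\Theta(d,z)=\frac z\lambda\,\delta.
\end{equation}
The one-site conditional law shows that, for either parity,
\begin{equation}\label{onesite}
p=\E\,\frac{\lambda S_+}{W(S)},\qquad q=\E\,\frac{\one(S>0)}{W(S)},\qquad\rho(s)=w(s)\,\E\,\frac{\one(S>s)}{W(S)},
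\end{equation}
where $\rho$ is the density of the spin.

\section{Exact relations between the two sublattices}

\subsection{Contact densities}
A spin that touches its ceiling also makes one of its neighbours touch its own. Counting these contacts from both ends gives the following identities. They play the part of the conserved quantity used on trees in \cite{GR}.

\begin{prop}\label{contact}
The ceilings $S_e$ and $S_o$ have densities $f_e$ and $f_o$. For almost every $s\in(-1,1)$,
\begin{align}
\psi(s)f_e(s)&=\psi(-s)f_o(-s),\label{tilt}\\
\rho_e(s)+\rho_o(-s)&=1+\delta\operatorname{sign}(s).\label{flat}
\end{align}
Moreover
\begin{equation}\label{master}
q_e+q_o=\frac2z,\qquad D=1-zq_o,\qquad z\,\delta=(z-2)\,D.
\end{equation}
\end{prop}

\begin{proof}
Let $v$ be even and $u\sim v$. Let $S'_v$ be the ceiling of $v$ computed without $u$, and $S'_u$ the ceiling of $u$ computed without $v$. Given the other spins, $(y_v,y_u)$ has density
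$$Z^{-1}w(a)w(b)\,\one(a<S'_v,\ b<S'_u,\ a+b<0),$$
with $Z$ a function of the other spins. Put
$$\kappa(s)=\Delta\,\E\big[Z^{-1}\one(S'_v>s,\ S'_u>-s)\big].$$
By Lemma \ref{plus}(3), $\kappa$ does not depend on the edge.

Almost surely $S_v=-y_u$ for exactly one neighbour $u$. On this event $y_v$ ranges over $(-1,-y_u)$, and integrating over it produces the factor $W(-y_u)$. Hence, for measurable $F\geq0$,
$$\E\Big[\frac{F(S_v)}{W(S_v)};\ S_v=-y_u\Big]=\frac1\Delta\int_{-1}^1F(s)w(-s)\kappa(s)\,ds.$$
Summing over $u$, and then exchanging the roles of the two sites, we get
$$f_e(s)=W(s)w(-s)\kappa(s),\qquad f_o(-s)=W(-s)w(s)\kappa(s).$$
This proves \eqref{tilt}. Inserting these densities in \eqref{onesite} gives
$$\rho_e(s)=w(s)\int_s^1w(-r)\kappa(r)\,dr,\qquad\rho_o(-s)=w(-s)\int_{-1}^sw(r)\kappa(r)\,dr,$$
together with $q_e=\int_0^1\kappa$ and $q_o=\int_{-1}^0\kappa$. So $\rho_e(s)+\rho_o(-s)$ equals $\lambda q_e+q_o$ for $s>0$, and $q_e+\lambda q_o$ for $s<0$. Its integrals over $(0,1)$ and $(-1,0)$ are $p_e+1-p_o$ and $1-p_e+p_o$. This proves \eqref{flat}, and shows that
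$$\lambda q_e+q_o=1+\delta,\qquad q_e+\lambda q_o=1-\delta.$$
The sum and the difference of these equations give $q_e+q_o=2/z$ and $\delta=(z-2)(1/z-q_o)$. Finally $D=\delta+q_e-q_o=z(1/z-q_o)$.
\end{proof}

\begin{cor}\label{crit}
There is a unique Gibbs measure if and only if $\delta=0$. Moreover
$$\Theta(d,z)=\frac{z-2}{z-1}\,D.$$
\end{cor}

\begin{proof}
The formula follows from \eqref{theta} and \eqref{master}. Uniqueness clearly implies $\delta=0$. Conversely, suppose that $\delta=0$. The function $\lambda s/W(s)$ is strictly increasing on $[0,1]$ and $S_o\preceq S_e$, so by \eqref{onesite} the variables $(S_e)_+$ and $(S_o)_+$ have the same law. Then $\rho_e=\rho_o$ on $(0,1)$ by \eqref{onesite}, and on $(-1,0)$ by \eqref{flat}. The ordered laws $\mu^-$ and $\mu^+$ thus have the same one-site marginals, so they coincide.
\end{proof}

\subsection{A deformation inequality}
The identities \eqref{master} always allow $\delta=0$. To exclude this solution we push the even spins up and the odd spins down, and we compare the weights before and after.

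\begin{prop}\label{deform}
For every $0<t<1$,
\begin{equation}\label{var}
\big((1-\delta)t-2\P(0<y_o<t)\big)\log\lambda\leq t^2+t^4+2\delta t.
\end{equation}
\end{prop}

\begin{proof}
Let $g$ be the increasing bijection of $(-1,1)$ that maps $(-1,-t]$ affinely onto $(-1,0]$, and $[-t,1)$ affinely onto $[0,1)$. Replace $y_v$ by $g(y_v)$ at even sites and by $-g(-y_v)$ at odd sites. This preserves each condition $y_u+y_v<0$. By a change of variables, $\exp\sum_{v\in\Lambda_n}\ell_v(y_v)$ therefore has mean $1$ under $\mu_{\Lambda_n}$, where $\ell_v$ is one of the two step functions
\begin{align*}
\ell_e(s)&=\one(-t<s\leq0)\log\lambda+\log g'(s),\\
\ell_o(s)&=-\one(0<s\leq t)\log\lambda+\log g'(-s),
\end{align*}
according to the parity of $v$. By Jensen's inequality, $\sum_v\mu_{\Lambda_n}(\ell_v(y_v))\leq0$.

Fix $j\geq1$. For all but $o(|\Lambda_n|)$ sites $v$ of $\Lambda_n$, there is an even site $v'$ at distance at most $1$ from $v$ such that $v'+\Lambda_j\subset\Lambda_n$. By Lemma \ref{plus}(2), the distribution function of $y_v$ under $\mu_{\Lambda_n}$ then lies between those under $\mu^+$ and under $\mu_{v'+\Lambda_j}$. Asymptotically, half of the sites of $\Lambda_n$ are even. Dividing by $|\Lambda_n|$, and letting first $n$ and then $j$ go to infinity, we obtain
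$$\E\,\ell_e(y_e)+\E\,\ell_o(y_o)\leq0.$$

We evaluate this sum with \eqref{flat}. Since $\P(-t<y_e<0)+\P(0<y_o<t)=(1-\delta)t$, the terms containing $\log\lambda$ add up to the left side of \eqref{var}. The terms containing $g'$ add up to
$$-(1-t)\log(1-t)-(1+t)\log(1+t)-\delta(1-t)\log\frac{1+t}{1-t}.$$
It remains to note that $(1-t)\log\frac{1+t}{1-t}\leq2t$ and that
$$(1-t)\log(1-t)+(1+t)\log(1+t)=\sum_{i\geq1}\frac{t^{2i}}{i(2i-1)}\leq t^2+t^4.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of uniqueness]
Let $N$ be the number of marked neighbours of $0$. The function $N-\one(N\geq1)$ is decreasing for our order, so its mean under $\mu^+$ is at most its mean under $\mu^-$. This reads $\Delta p_o-(1-H_e)\leq\Delta p_e-(1-H_o)$, that is, $D\leq\Delta\delta$.

Suppose that $\delta>0$. Then \eqref{master} forces $z>2$ and $z\delta\leq(z-2)\Delta\delta$. Hence $z\geq2\Delta/(\Delta-1)=2+2/(2d-1)$. Below this value $\delta=0$, and Corollary \ref{crit} applies.
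\end{proof}

\begin{proof}[Proof of non-uniqueness]
Assume $\lambda\geq1$, and consider the same spin system on the torus of even side $L\geq4$, with $V=L^d$ sites. Its partition function is at least $(\lambda/4)^{V/2}$, as one sees by taking the even spins in $(0,\frac12)$ and the odd spins in $(-1,-\frac12)$.

Call a unit cube good if its marked sites form one of its two parity classes, and bad otherwise. The marked sites are pairwise non-adjacent, so a bad cube has at most $2^{d-1}-1$ of them. Fix such a pattern of marks on $\{0,1\}^d$ and reflect it over the whole torus. The resulting event has weight at most $\lambda^{V(1/2-2^{-d})}$, so its probability is at most $(2\lambda^{-2^{-d}})^V$. Using \eqref{chess} and summing over the patterns, we find that any $n$ given cubes are all bad with probability at most $\vartheta^n$, where
$$\vartheta=2^{2^d+1}\lambda^{-2^{-d}}.$$
The bounds \eqref{tight} hold on the torus. So, as in Lemma \ref{plus}, a subsequence of the torus laws converges to a signed landscape $\mu$. The spins have no atom at $0$ under $\mu$, so $\mu$ inherits the bound $\vartheta^n$.

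Consider the cubes $t+\{0,1\}^d$ with $t\in\Z^2\times\{0\}^{d-2}$. Suppose that two of them are not joined by a nearest-neighbour path of good cubes in this plane. Then one of the two is bad, or one of the two is surrounded by a circuit of bad cubes, or there is an infinite path of bad cubes, diagonal steps being allowed in both cases. For $\vartheta<1/8$ the last event has probability zero, and the others have total probability at most $2\vartheta+2\sum_{n\geq4}n(8\vartheta)^n$. This is at most $1/4$ when $z\geq z_0(d)$, for a suitable $z_0(d)$.

Two good cubes that share a face have their marks on the same sublattice. Hence, for every odd $t$ in the plane, exactly one of the sites $0$ and $t$ is marked with $\mu$-probability at least $3/4$. If the Gibbs measure were unique, we would have $\mu=\mu^+$ and $p_e=p_o$. By extremality this probability would then tend to $2p_e(1-p_e)\leq1/2$ as $t\to\infty$, a contradiction. So $\delta>0$, and $\Theta>0$ by \eqref{theta}.
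\end{proof}

\section{The averaging theorem in high dimension}

In this section we show that an average over the neighbours of a site is almost deterministic under $\mu^+$, uniformly in $z$. For spin systems with a quadratic interaction, Kesten and Schonmann \cite{KS} and Biskup and Chayes \cite{BC} deduce statements of this kind from the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS}. That bound comes from reflections through edges, which require a positive semidefinite edge weight, and $\one(y_u+y_v<0)$ is not one. We use instead the two reflections of Lemma \ref{plus}(4). The idea of comparing the values of a Fourier transform by combining the spectral representations along axes and along diagonals is taken from Aizenman and Duminil-Copin \cite[Section 5]{ADC}. Kernels that are positive for both families of mirrors are also studied in \cite{Qiu}.

The proof has three steps. We first bound the spectral measure in three directions. We then show that, when many directions are available, a correlation between close sites would persist over a distance too long for this bound. Finally we apply this to functions of the ceilings.

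\subsection{Bounding lemmas for mirror-positive kernels}

\begin{defn}
Let $k\geq3$. A function $G:\Z^k\to\R$ is mirror-positive if it is positive definite, tends to $0$ at infinity, is invariant under permutations and sign changes of the coordinates, and satisfies
\begin{equation}\label{rp}
\sum_{u,v}c_uc_v\,G(u-Rv)\geq0
\end{equation}
for finitely supported real $c$ in the two following cases:
\begin{itemize}
\item $R$ is the reflection $v_1\mapsto-v_1$, and $c$ is supported on $\{v_1\geq0\}$;
\item $R$ is the reflection $v_1\leftrightarrow v_2$, and $c$ is supported on $\{v_1\geq v_2\}$.
\end{itemize}
\end{defn}

Let $\T=\R/2\pi\Z$. The spectral measure of a positive definite function $G$ on $\Z^3$ is the positive measure $\sigma$ on $\T^3$ such that $G(v)=\int e^{iv\cdot\theta}d\sigma(\theta)$.

\begin{lem}\label{harnack}
Let $\Gamma:\Z\times\Z^2\to\R$ be positive definite and even in its first coordinate, and suppose that it satisfies \eqref{rp} for the reflection of that coordinate. Let $\sigma$ be its spectral measure on $\T\times\T^2$. Then for every $t\in\R$ and every Borel function $\varphi\geq0$,
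$$\int\varphi(a,b)\sin^2a\,d\sigma(a,b)\leq4\int\varphi(a+t,b)\,d\sigma(a,b).$$
\end{lem}

\begin{proof}
Let $P$ be a trigonometric polynomial on $\T^2$, and put $\gamma_n=\int e^{ina}|P(b)|^2d\sigma$. This sequence is real, even and bounded. The quadratic form in \eqref{rp} is real and symmetric, so it is also nonnegative on complex vectors. Hence the Hankel matrix $(\gamma_{n+n'})_{n,n'\geq0}$ is positive semidefinite. By Hamburger's theorem and the boundedness of $\gamma$, we have $\gamma_n=\int r^{|n|}d\pi(r)$ for a positive measure $\pi$ on $[-1,1]$.

The image of $|P|^2\sigma$ on the first coordinate is therefore a mixture of the Dirac masses at $0$ and $\pi$ and of the Poisson kernels
$$K_r(a)=\frac1{2\pi}\,\frac{1-r^2}{1-2r\cos a+r^2},\qquad|r|<1.$$
The Dirac masses are annihilated by $\sin^2a$. Since $\sin^2a\leq1-2r\cos a+r^2\leq4$, we have $K_r(a)\sin^2a\leq(1-r^2)/2\pi\leq4K_r(a-t)$. This proves the lemma for $\varphi(a,b)=\varphi_1(a)|P(b)|^2$ with $\varphi_1\geq0$. Sums of such functions approximate every nonnegative continuous function uniformly, and the inequality between the two measures follows.
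\end{proof}

\begin{lem}\label{infrared}
There is an absolute constant $C$ such that the spectral measure of every mirror-positive function $G$ on $\Z^3$ satisfies
$$d\sigma(\theta)\leq\frac{C\,G(0)}{\sin^2\theta_1+\sin^2\theta_2+\sin^2\theta_3}\,d\theta.$$
\end{lem}

\begin{proof}
Put $\alpha_1=e_1$ and $h_1=\sin^2\theta_1$. For $j=2,3$, put $\alpha_j=e_1-e_j$ and $h_j=\sin^2\frac{\theta_1-\theta_j}2$. We claim that for $j=1,2,3$, for all $t$ and all Borel $\varphi\geq0$,
\begin{equation}\label{slide}
\int\varphi\,h_j\,d\sigma\leq4\int\varphi(\theta+t\alpha_j)\,d\sigma(\theta).
\end{equation}
For $j=1$ this is Lemma \ref{harnack}. For $j=2$, define $\Gamma(v_1-v_2,v_1+v_2,v_3)=G(v)$, and let $\Gamma$ vanish at the points whose first two coordinates have different parities. The spectral measure of $\Gamma$ is the lift of $\sigma$ through the two-to-one map $(a,b,\theta_3)\mapsto(a+b,b-a,\theta_3)$, with the mass shared equally between the two preimages. The form \eqref{rp} for $\Gamma$ splits into two sums, according to the parity of the sum of the first two coordinates. The even one is the form \eqref{rp} for $G$ and $v_1\leftrightarrow v_2$. The odd one reduces to it by translating the second coordinate by $1$. So Lemma \ref{harnack} applies to $\Gamma$ and gives \eqref{slide}. The case $j=3$ follows by symmetry.

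Let now $\varphi\geq0$ be supported in a cube of side $1/10$ with centre $\theta^0$. Choose $t^0$ such that $\theta^0_1-t^0$ is at distance at least $\pi/2$ in $\T$ from both $\theta^0_2$ and $\theta^0_3$. Take $t_1\in[t^0,t^0+\frac1{10}]$ and $t_2,t_3\in[0,\frac1{10}]$. As $\pi/2-3/10>1$, the functions $h_2$ and $h_3$ are at least $c=\sin^2(1/2)$ on the supports of $\varphi(\cdot+t_1\alpha_1)$ and $\varphi(\cdot+t_1\alpha_1+t_2\alpha_2)$. Applying \eqref{slide} three times gives
$$\int\varphi\,h_1\,d\sigma\leq\frac{64}{c^2}\int\varphi(\theta+t_1\alpha_1+t_2\alpha_2+t_3\alpha_3)\,d\sigma(\theta).$$
We average over $(t_1,t_2,t_3)$. Since the $\alpha_j$ form a basis of $\Z^3$ and $\sigma$ has mass $G(0)$, we get
$$\int\varphi\,h_1\,d\sigma\leq\frac{64000}{c^2}\,G(0)\int\varphi\,d\theta.$$
By cutting the torus into small cubes, this extends to every $\varphi\geq0$. The same bound holds with $\sin^2\theta_2$ or $\sin^2\theta_3$ in place of $h_1$. Adding the three bounds proves the lemma outside the eight points of $\{0,\pi\}^3$. These points carry no mass, because $G$ tends to $0$ and so $\sigma$ has no atom.
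\end{proof}

\subsection{Decorrelation of close sites}

\begin{prop}\label{close}
There is a sequence of positive numbers $\eta_k\to0$ such that every mirror-positive function $G$ on $\Z^k$ satisfies $G(e_1+e_2)\leq\eta_kG(0)$.
\end{prop}

\begin{proof}
We may assume that $G(0)=1$ and that $c=G(e_1+e_2)$ is positive. Apply \eqref{rp} for $v_1\mapsto-v_1$, with coefficient $1$ at $e_1$ and $-1/(k-1)$ at each of $e_2,\dots,e_k$. This gives
$$G(2e_1)-2c+\frac{1+(k-2)c}{k-1}\geq0,\qquad\text{hence}\qquad G(2e_1)\geq c-\frac1{k-1}.$$
For $n\in\Z$ put $\gamma(n)=G\big((n+1)e_1+(n-1)e_2\big)$. Applying \eqref{rp} for $v_1\leftrightarrow v_2$ to the points $(n+1)e_1+ne_2$ shows that the real even sequence $\gamma$ is positive definite. We have $\gamma(0)=c$ and $\gamma(1)=G(2e_1)$. Since $1-\cos na\leq n^2(1-\cos a)$, it follows that
$$\gamma(n)\geq\gamma(0)-n^2\big(\gamma(0)-\gamma(1)\big)\geq c-\frac{n^2}{k-1}.$$

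On the other hand, the restriction of $G$ to $\Z^3$ is mirror-positive. By Lemma \ref{infrared}, for every integer $T\geq1$,
$$\frac1{T^2}\sum_{n,n'=1}^T\gamma(n-n')\leq\int_{\T^3}\Big|\frac1T\sum_{n=1}^Te^{in(\theta_1+\theta_2)}\Big|^2\frac{C\,d\theta}{\sum_j\sin^2\theta_j}=:\epsilon_T.$$
The function $1/\sum_j\sin^2\theta_j$ is integrable on $\T^3$, so $\epsilon_T\to0$ by dominated convergence. Thus $c\leq\epsilon_T+T^2/(k-1)$, and we can take for $\eta_k$ the minimum of this bound over $T$.
\end{proof}

\subsection{Averages over the neighbours}
For a function $F$ and a site $v$, put $\bar F_v=\frac1\Delta\sum_{u\sim v}F(S_u)$. We write $\sd$ for the standard deviation under $\mu^+$.

\begin{thm}\label{average}
There is a sequence $\zeta_d\to0$ such that the following holds for all $d\geq9$, all $z>1$ and all adjacent sites $u,v$.
\begin{enumerate}
\item If $F$ is measurable with values in $[0,1]$, then $\sd(\bar F_v)\leq\zeta_d$.
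\item If $F(s)=s_-$, then $\sd(\bar F_v)\leq\zeta_d\,\|(S_u)_-\|_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k=\lfloor\sqrt d\rfloor$, and identify $\Z^k$ with $\Z^k\times\{0\}^{d-k}$. By invariance we may assume $v\in\{0,e_1\}$. Let $B=1$ in case (1) and $B=\|(S_u)_-\|_2$ in case (2). For $a\in\Z^k$ define
$$\tilde S_a=-\max_{j>k}\max(y_{a+e_j},y_{a-e_j}),\qquad X_a=F(\tilde S_a).$$
Thus $X_a$ depends only on spins whose first $k$ coordinates are those of $a$.

Let $\mathcal C$ be the parity class of $\Z^k$ that does not contain $v$, and let $a\in\mathcal C$. The ceilings $S_a$ and $\tilde S_a$ differ only if the highest neighbour of $a$ lies in one of the first $k$ directions. The symmetries fixing $a$ preserve $S_a$ and act transitively on the neighbours of $a$. So this event has probability $k/d$ and is independent of $S_a$. In case (2) we also have $0\leq X_a\leq(S_a)_-$. In both cases we conclude that
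\begin{equation}\label{slice}
\|X_a\|_2\leq B,\qquad\|X_a-F(S_a)\|_2\leq\sqrt{k/d}\;B.
\end{equation}

Define $G(b)=\Cov(X_a,X_{a+b})$ for even $b\in\Z^k$, and $G(b)=0$ for odd $b$. We check that $G$ is mirror-positive. By Lemma \ref{plus}(3), it does not depend on $a\in\mathcal C$, has the required symmetries, and tends to $0$. The two reflections preserve parity. So the form \eqref{rp} splits into two sums, each supported on one parity class of $\Z^k$. A translation by $e_3$ preserves both half-spaces and does not change the sum, so we may assume that $c$ is supported on $\mathcal C$. The sum is then the covariance of $\sum c_aX_a$ with its mirror image, which is nonnegative by Lemma \ref{plus}(4). Positive definiteness follows from the same splitting.

Proposition \ref{close} now gives
$$\Var\Big(\frac1k\sum_{i=1}^kX_{v+e_i}\Big)=\frac{G(0)+(k-1)G(e_1+e_2)}k\leq\Big(\frac1k+\eta_k\Big)B^2.$$
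Together with \eqref{slice}, this shows that $\frac1k\sum_{i\leq k}F(S_{v+e_i})$ has standard deviation at most $\zeta_dB$, where $\zeta_d=\sqrt{1/k+\eta_k}+\sqrt{k/d}$. Finally, $\bar F_v$ is the mean of the images of this variable under the symmetries fixing $v$, so its standard deviation is no larger.
\end{proof}

\section{Application to the order parameter}

The neighbours of a site $v$ are pairwise non-adjacent. So, conditionally on the $\sigma$-algebra $\mathcal F_v$ generated by all the other spins, they are independent and their ceilings are fixed. This gives, for $-1<s<1$,
\begin{equation}\label{product}
\P(S_v>s\mid\mathcal F_v)=\prod_{u\sim v}\min\Big(1,\frac{W(-s)}{W(S_u)}\Big).
\end{equation}
Theorem \ref{average} allows us to replace the logarithm of this product by its mean. We first need to know the scale of the ceilings.

\subsection{Size of the ceilings}

\begin{lem}\label{moments}
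There are absolute constants $C$ and $d_0$ such that, for $d\geq d_0$ and $2\leq z\leq3$,
$$p_o\leq\frac C\Delta,\qquad\|S_e\|_2+\|S_o\|_2\leq C\Big(\frac1\Delta+z-2\Big).$$
\end{lem}

\begin{proof}
Here $1\leq w\leq2$ and $W\leq3$. So $1-W(-s)/W(S_u)\geq(S_u+s)/3$ when $S_u>-s$, and \eqref{product} gives
\begin{equation}\label{expo}
\P(S_v>s\mid\mathcal F_v)\leq\exp\Big(-\frac13\sum_{u\sim v}(S_u+s)_+\Big).
\end{equation}

\emph{Comparison of the first two moments.} Let $v$ have either parity, and let $A=\frac1\Delta\sum_{u\sim v}(S_u)_-$. By \eqref{expo}, $\P(S_v>A+r\mid\mathcal F_v)\leq e^{-\Delta r/3}$ for $r\geq0$. Hence $\|(S_v-A)_+\|_2\leq5/\Delta$, and Theorem \ref{average}(2) gives
$$\|(S_v)_+\|_2\leq\|A\|_2+\frac5\Delta\leq\E(S_u)_-+\zeta_d\|(S_u)_-\|_2+\frac5\Delta.$$
For $s>0$ we have $\psi(s)/\psi(-s)=\lambda(1-s)/(1+\lambda s)\leq2$. So, by \eqref{tilt}, the density of $S_u$ at $-s$ is at most twice the density of $S_v$ at $s$, and
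\begin{equation}\label{negpos}
\E(S_u)_-\leq2\,\E(S_v)_+,\qquad\|(S_u)_-\|_2\leq\sqrt2\,\|(S_v)_+\|_2.
\end{equation}
As soon as $\sqrt2\,\zeta_d\leq1/2$, we obtain
\begin{equation}\label{reverse}
\|(S_v)_+\|_2\leq4\,\E(S_v)_++\frac{10}\Delta.
\end{equation}

\emph{Odd sites.} We claim that $\P(S_o>600/\Delta)\leq1/64$ for large $d$. Otherwise, by Theorem \ref{average}(1) and Chebyshev's inequality, with probability at least $1-128^2\zeta_d^2$ an even site has at least $\Delta/128$ neighbours whose ceiling exceeds $600/\Delta$. Then \eqref{expo} with $s=0$ gives
$$H_e\leq e^{-600/384}+128^2\zeta_d^2,$$
which is less than $1/3$ for large $d$. But $2H_e\geq H_e+H_o\geq q_e+q_o=2/z\geq2/3$, and the claim follows.

By the Cauchy--Schwarz inequality, $\E(S_o)_+\leq600/\Delta+\frac18\|(S_o)_+\|_2$. Inserting this in \eqref{reverse} gives $\|(S_o)_+\|_2=O(1/\Delta)$. Since
$$\tfrac12s\leq\frac{\lambda s}{W(s)}\leq2s\qquad\text{for }0\leq s\leq1,$$
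it follows from \eqref{onesite} that $p_o=O(1/\Delta)$.

\emph{Even sites.} By \eqref{master}, $\delta\leq(z-2)/2$. Therefore $\E(S_e)_+\leq2p_e\leq2p_o+z-2$, and \eqref{reverse} bounds $\|(S_e)_+\|_2$. The negative parts of both ceilings are bounded by \eqref{negpos}.
\end{proof}

\subsection{The critical window}

\begin{prop}\label{window}
Consider a sequence of parameters with $d\to\infty$, $z>2$ and $d(z-2)/2\to\beta\in[0,\infty)$. Then $D\to m(\beta)$.
\end{prop}

\begin{proof}
It is enough to show that every subsequence has a further subsequence along which $D\to m(\beta)$. By Lemma \ref{moments}, $\Delta S_e$ and $\Delta S_o$ are bounded in $L^2$. So we may assume that $\Delta S_e$ converges in law to a variable $\xi$. We have $\lambda\to1$, so $\psi(r/\Delta)\to1$ locally uniformly in $r$. By \eqref{tilt}, $\Delta S_o$ then converges in law to $-\xi$.

\emph{The law of $\xi$.} Fix $r\in\R$, and put
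$$F(s)=\Delta\big(\log W(s)-\log W(-r/\Delta)\big)_+.$$
For even $v$, \eqref{product} reads $\P(\Delta S_v>r)=\E\,e^{-\bar F_v}$. For large $d$ we have $\psi\leq4$ on $[-r/\Delta,1)$, so $0\leq F(s)\leq4(\Delta s+r)_+$. Moreover $F(s)-(\Delta s+r)_+\to0$ uniformly on the sets where $\Delta s$ is bounded. Thus $F(S_o)$ is bounded in $L^2$, and its mean tends to $\E(r-\xi)_+$.

For fixed $K$, replacing $F$ by $\min(F,K)$ changes $\bar F_v$ by $O(1/K)$ in $L^1$. By Theorem \ref{average}(1), the truncated average has standard deviation at most $K\zeta_d$. Hence $\bar F_v\to\E(r-\xi)_+$ in probability. This limit is continuous in $r$, so the function $h(r)=\P(\xi>r)$ satisfies
$$h(r)=\exp\big(-\E(r-\xi)_+\big)=\exp\Big(-\int_{-\infty}^r\big(1-h(s)\big)\,ds\Big)\qquad\text{for all }r.$$
It follows that $h'=-h(1-h)$. Since $h$ goes from $1$ to $0$, there is $\tau\in\R$ such that
$$h(r)=\frac1{1+e^{r-\tau}}.$$
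In particular $\E\xi=\tau$.

\emph{The equation for $\tau$.} We have $D\to\P(\xi>0)-\P(\xi<0)=\tanh(\tau/2)$, so $\tau\geq0$. By \eqref{onesite} and uniform integrability, $\Delta p_e\to\E\xi_+$ and $\Delta p_o\to\E\xi_-$. Hence $\Delta\delta\to\tau$. Multiplying the last identity of \eqref{master} by $\Delta/z$ and passing to the limit gives
$$\tau=2\beta\tanh(\tau/2).$$
So the limit of $D$ is a nonnegative solution of $m=\tanh(\beta m)$, and it equals $0$ or $m(\beta)$.

\emph{Exclusion of the zero solution.} It remains to show that $\tau=0$ forces $\beta\leq1$. Suppose that $\tau=0$, and fix $r>0$. We have $\Delta\log\lambda\to4\beta$, $\Delta\delta\to0$, and
$$\Delta\,\P\Big(0<y_o<\frac r\Delta\Big)=\E\,\frac{\lambda\min\big(\Delta(S_o)_+,r\big)}{W(S_o)}\longrightarrow\int_0^r\frac{ds}{1+e^s}.$$
Take $t=r/\Delta$ in Proposition \ref{deform} and multiply by $\Delta^2$. In the limit,
$$4\beta\int_0^r\tanh(s/2)\,ds\leq r^2.$$
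Dividing by $r^2$ and letting $r\to0$ gives $\beta\leq1$.
\end{proof}

\subsection{Large fugacities and proof of Theorem \ref{thm2}}

\begin{prop}\label{beyond}
Consider a sequence of parameters with $d\to\infty$ and $d(z-2)\to\infty$. Then $D\to1$.
\end{prop}

\begin{proof}
Take $v$ odd and $s=0$ in \eqref{product}. With $F(s)=\lambda s_+/W(s)$, the product equals $\prod_u(1-F(S_u))$, which is at most $e^{-\Delta\bar F_v}$. The mean of $\bar F_v$ is $p_e$. So Theorem \ref{average}(1) and Chebyshev's inequality give
\begin{equation}\label{blocked}
H_o\leq e^{-dp_e}+\frac{4\zeta_d^2}{p_e^2}.
\end{equation}
Since $p_o\leq\min(p_e,H_o)$, it follows that $p_o\to0$. As $\log\lambda\geq0$, Proposition \ref{deform} also gives
\begin{equation}\label{var2}
\Big(1-\delta-\frac{2p_o}t\Big)\log\lambda\leq t+t^3+2\delta\qquad\text{for }0<t<1.
\end{equation}
By passing to subsequences, we may assume that $z$ tends to a limit $z^*\in[2,\infty]$.

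Suppose that $z^*=\infty$. Then \eqref{var2} with $t=1/2$ shows that $\delta\to1$, and $D\geq\delta$ by \eqref{master}.

Suppose that $2<z^*<\infty$. If $\delta$ tended to $0$ along a subsequence, \eqref{var2} would give $\log(z^*-1)\leq t+t^3$ for all $t\in(0,1)$, which is false. So $p_e\geq\delta$ stays bounded away from $0$, and $H_o\to0$ by \eqref{blocked}. By \eqref{master}, $D=1-zq_o\geq1-zH_o\to1$.

Suppose finally that $z^*=2$. Then $\delta\to0$ by \eqref{master}, and $p_o=O(1/\Delta)$ by Lemma \ref{moments}. Take $t=\sqrt{(z-2)/\Delta}$, so that $p_o/t\to0$ and $t=o(z-2)$. Now \eqref{var2} gives $2\delta\geq(1-o(1))(z-2)$. Therefore $D=z\delta/(z-2)\geq1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Corollary \ref{crit}, $\frac{z-1}{z-2}\Theta(d,z)=D\in[0,1]$, which is the first assertion. If the second one failed, there would be a sequence of parameters with $d\to\infty$ and $z>2$ along which $|D-m(d(z-2)/2)|$ stays bounded away from $0$. We may assume that $d(z-2)/2$ converges in $[0,\infty]$. A finite limit contradicts Proposition \ref{window}, because $m$ is continuous. An infinite limit contradicts Proposition \ref{beyond}, because $m$ tends to $1$ at infinity.
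\end{proof}

\end{document}
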